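\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\s{{\mathfrak s}}

\begin{document}

\title{Knot adjacency, fibering and definite cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kalfagianni and Lin, a knot that is 2-adjacent to a different,
fibered knot with the same Alexander polynomial is not fibered. In this note we
give a short proof, based on finite covers of a negative definite cobordism.
We show that the crossing circles are null-homotopic. The theorem then follows
because finitely generated free groups are Hopfian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A knot whose Alexander polynomial is not monic cannot be fibered. Kalfagianni
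and Lin \cite{KL} found an obstruction that still applies when the polynomial is
that of a fibered knot. Recall that $K$ is {\em $n$-adjacent} to $K'$ if some
diagram of $K$ has $n$ generalized crossings such that changing any non-empty
subset of them produces $K'$. Let $K(0)$ denote the result of 0-surgery on $K$.

\begin{theo}[\cite{KL}]\label{main}
Let $K'$ be a fibered knot, and let $K$ be a knot, not isotopic to $K'$, with
$\Delta_K=\Delta_{K'}$. If $K$ is $n$-adjacent to $K'$ for some $n>1$, then
neither the exterior of $K$ nor $K(0)$ fibers over $S^1$.
\end{theo}

In \cite{KL} this is deduced from a genus inequality of Kalfagianni \cite{K}.
That inequality rests on her theorem that a generalized crossing change
preserving a fibered knot is nugatory, of which Rogers \cite{R} gave a second
proof. Both arguments have three stages.
First, Gabai's theorem on Dehn fillings \cite{Ga1} places the crossing arc on a
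fiber. Next, the change of monodromy is reduced to a power of one Dehn twist,
by Heegaard splittings in \cite{K} and by Ni's classification of surgeries in
products \cite{N} in \cite{R}. Finally one applies Kotschick's bound on
commutator length \cite{Ko}, which comes from the Seiberg--Witten theory of
symplectic 4-manifolds. (We could not reconstruct the second stage for the
crossing changes along once-unclean arcs described in \cite{BIRS}. Nothing
below depends on it.)

Our purpose is to prove Theorem \ref{main} without any of these stages, and
without the genus inequality, which we neither use nor reprove. It turns out
to be enough that the crossing circles are null-homotopic, and this is a
consequence of the following.

\begin{theo}\label{surgery}
Let $M$ be a closed oriented 3-manifold that fibers over $S^1$, with
$H_1(M)=\Z$, and let $L\subset M$ be a null-homologous knot. Suppose that, for
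some integer $q\neq0$, the result of $1/q$-surgery on $L$ is
orientation-preservingly diffeomorphic to $M$. Then $L$ is null-homotopic.
\end{theo}

The surgery gives a negative definite cobordism from $M$ to itself. Its finite
covers are again definite, since the signature is multiplicative. A
Donaldson-type inequality then forces $L$ to lift to every cover in a tower
that detects all non-trivial elements of the fiber group. We never need to
position $L$ with respect to a fiber.

The one deep input to Theorem \ref{surgery} is the general inequality of
Behrens and Golla \cite{BG} for semidefinite 4-manifolds with boundary. We
combine it with Elkies' characterization of the diagonal lattice \cite{E}, as
in the proof of Donaldson's theorem in \cite{OS}. Sutured manifold theory enters
only in passing from $K$ to $K(0)$, where we quote the same result of Gabai
as \cite{KL}.

The closest earlier work is that of Lee \cite{Le}. Continuing the approach of
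Lidman and Moore \cite{LM}, Lee showed that a cosmetic crossing arc lifts to a
null-homologous knot in the branched double cover. Proposition \ref{lee} is
Lee's argument, adapted to several handles and to $b_1>0$. Diagonalization was
applied to finite covers in \cite{FHMT}. The induction in Proposition
\ref{pgroup} is modeled on Stallings \cite{S} and Cochran--Harvey \cite{CH}.
The argument of Section 2 is familiar from the theory of degree one maps
\cite{BW,BBRW}.

In Section 2 we deduce Theorem \ref{main} from Theorem \ref{surgery}. In
Section 3 we state two propositions on definite cobordisms and use them to
prove Theorem \ref{surgery}. The propositions are proved in Section 4.
Manifolds are smooth, and homology has integer coefficients unless we say
otherwise. Knots may be taken oriented or unoriented; the proof covers both
readings of Theorem \ref{main}.

\section{Adjacency to fibered knots and the knot group}

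Write $E(J)$ for the exterior of a knot $J$. A {\em crossing circle} for $J$
bounds a disc that meets $J$ twice, with opposite signs. A {\em generalized
crossing change} is a $1/q$-surgery on such a circle, for some $q\in\Z$.

\begin{lem}\label{null}
Let $L$ be a crossing circle for a fibered knot $J$. If $1/q$-surgery on $L$,
with $q\ne0$, changes $J$ to an isotopic knot $J_1$, then $L$ is null-homotopic
in $E(J)$.
\end{lem}

\begin{proof}
Let $T$ be a trefoil and $M=(J\#T)(0)=E(J)\cup E(T)$. Then $H_1(M)=\Z$, and
$M$ fibers with fiber $\Sigma$ the union of a fiber $F$ of $J$ and a punctured
torus. Since ${\rm lk}(L,J)=0$, the knot $L$ is null-homologous in $E(J)$, and
the surgery changes $M$ to $(J_1\#T)(0)$. This is $M$ again as an oriented
manifold, whether or not the isotopy respects the orientations of the knots,
because $T$ is invertible. By Theorem \ref{surgery}, $L$ is null-homotopic in
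$M$. But $L$ is homotopic in $E(J)$ to a loop in $F$, and the maps
$\pi_1F\to\pi_1\Sigma\to\pi_1M$ are injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose two of the $n$ generalized crossings. Both have non-zero order, since
$K$ is not isotopic to $K'$. Changing both gives a knot $J$ isotopic to $K'$.
Let $L_1,L_2\subset E(J)$ be the crossing circles, with the surgery slopes that
undo the changes. Surgery on both gives $K$, while surgery on either one gives
$K'$. By Lemma \ref{null}, each $L_i$ is null-homotopic in $E(J)$.

The surjection $\pi_1(E(J)\setminus(L_1\cup L_2))\to\pi_1E(J)$ therefore kills
the meridian and the longitude of each $L_i$. So it kills the surgery slopes,
and it induces a surjection
$$\phi\colon\pi_1E(K)\longrightarrow\pi_1E(J).$$
As ${\rm lk}(L_i,J)=0$, the map $\phi$ takes the meridian and longitude of $K$
to those of $J$.

Suppose that $K$ is fibered. Then both commutator subgroups are free, of the
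same rank $\deg\Delta_K=\deg\Delta_J$. The surjection between them is injective,
since finitely generated free groups are Hopfian. Also $\phi$ is an isomorphism
on abelianizations, so it is an isomorphism. By Waldhausen's theorem, a knot is
determined up to oriented isotopy by its group together with a meridian and
longitude \cite[Theorem 3.15]{BZ}. Thus $K$ is isotopic to $J$, a contradiction.

Finally, $K(0)$ fibers over $S^1$ only if $K$ is fibered
\cite[Corollary 8.19]{Ga2}.
\end{proof}

\section{Obstructing cosmetic surgeries}

\begin{defi}
Let $M$ be a closed connected oriented 3-manifold, and let $W$ be obtained from
$M\times[0,1]$ by attaching $b$ two-handles to $M\times\{1\}$. Suppose that the
two ends of $W$ are glued to form a closed oriented 4-manifold $X\supset M$. If
$X$ has signature $-b$, we call $(X,M)$ a {\em definite loop} with $b$ handles.
\end{defi}

Let $X_k$ and $X_\infty$ be the $k$-fold and infinite cyclic covers of $X$ dual
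to $M$, and let $s$ generate the deck group of $X_\infty$. Turned upside down,
$W$ is still built from 2-handles. So, up to homotopy, $X_\infty$ is obtained
from a lift of $M$ by attaching 2-cells. In particular
$\pi_1M\to\pi_1X_\infty$ is onto.

We have $\pi_1X=\pi_1X_\infty\rtimes\Z$. A characteristic subgroup
$N\subset\pi_1X_\infty$ of finite index thus gives a finite cover of $X$, with
group $N\rtimes\Z$. It is obtained by gluing the ends of a connected cover of $W$.

\begin{lem}\label{basic}
Let $(X,M)$ be a definite loop with $b$ handles.

\noindent(a) The attaching circles are rationally null-homologous in $M$. The
intersection form on $H_2(W;\Q)$ is negative semidefinite of rank $b$, and its
radical is the image of the second homology of either end.

\noindent(b) If $X'\to X$ is a connected $d$-fold cover and $M'$ is a component
of the preimage of $M$, then $(X',M')$ is a definite loop with $db$ handles.
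\end{lem}

\begin{proof}
(a) Consider the exact sequence
$$H_2(M;\Q)\to H_2(W;\Q)\to H_2(W,M;\Q)=\Q^b\to H_1(M;\Q).$$
The image of the first map lies in the radical and has codimension at most $b$.
By Novikov additivity $\sigma(W)=-b$. Hence the image is the radical, the
quotient is negative definite of dimension $b$, and the last map is zero. The
other end is treated in the same way.

(b) Both ends of $W$ are $\pi_1$-surjective. So each component of the induced
cover of $W$ has one incoming and one outgoing boundary component, and these
pieces are arranged in a single cycle. They contain $db$ handles in all, and
$\sigma(X')=d\,\sigma(X)=-db$.
\end{proof}

By (a), the cores of the handles can be completed to classes
$E_1,\dots,E_b\in H_2(W;\Q)$, well defined modulo the radical. The next two
propositions are proved in Section 4.

\begin{pro}\label{lee}
If $E_i\cdot E_j=-\delta_{ij}$ in a definite loop $(X,M)$, then the attaching
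circles vanish in $H_1(M)$.
\end{pro}

\begin{pro}\label{pgroup}
Let $p$ be a prime. If the attaching circles of a definite loop $(X,M)$ vanish
in $H_1(M;\F_p)$, then they die under every homomorphism from $\pi_1M$ to a
finite $p$-group.
\end{pro}

Now let $M$ and $L$ be as in Theorem \ref{surgery}. After reversing the
orientation of $M$ if necessary, we may write the surgery coefficient as $-1/q$
with $q>0$. This surgery is the same as $(-1)$-surgery on $q$ copies of $L$,
parallel in the Seifert framing. The resulting cobordism $W$ has signature
$-q$, so gluing its ends gives a definite loop $(X,M)$.

Both ends of $W$ induce isomorphisms on $H_1$, so $H_1(X_\infty)=\Z$. Taking $N$
to be the kernel of $\pi_1X_\infty\to\Z/r$, we obtain a definite loop through
the $r$-fold cyclic cover $M_r$ of $M$. Its attaching circles are parallel copies
of the lifts of $L$.

Let $\Sigma$ be the connected fiber of $M$, let $h$ be the monodromy acting on
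$A=H_1(\Sigma)$, and let $\Delta$ be the characteristic polynomial of $h$. Then
$\Delta(1)=\pm1$ and
$$H_1(M_r)=\Z\oplus A/(h^r-1)A.$$
The knot $L$ is homotopic to a loop $\gamma\in\pi_1\Sigma$. Let $\ell\in A$ be
its homology class.

\begin{lem}\label{cyclic}
(a) For every $r\ge1$, a non-zero multiple of $\ell$ lies in $(h^r-1)A$.

\noindent(b) If no root of $\Delta$ is an $r$-th root of unity, then
$\ell\in(h^r-1)A$.
\end{lem}

\begin{proof}
Part (a) is Lemma \ref{basic}(a) for the loop through $M_r$.

For (b), let $H$ be the rational first homology of the infinite cyclic cover of
$M$ with the lifts of $L$ removed. It is a finitely generated module over
$\Q[t^{\pm1}]$. Let $\mu,\lambda\in H$ be the meridian and the lifted Seifert
longitude of one lift of $L$. The class $\mu$ is not torsion, because the
infinite cyclic cover of $M$ has finite-dimensional homology. The module
$H/\langle\mu\rangle$ has order $\Delta$. So $H$ has rank one, and
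$\Delta\lambda=a\mu$ for a unique $a\in\Q[t^{\pm1}]$. The ratio $a/\Delta$ is the
equivariant self-linking number of $L$. It is invariant under
$t\mapsto t^{-1}$, and it vanishes at $t=1$ by our choice of framing.

The order of $H/\langle\mu-q\lambda\rangle$ is $(1-qa/\Delta)\Delta$. Since the
surgery returns $M$ and $\Delta$ is symmetric, the factor $1-qa/\Delta$ is a unit
of $\Q[t^{\pm1}]$. Being symmetric with value $1$ at $t=1$, it equals $1$. Thus
$\Delta\lambda=0$.

By hypothesis $\Delta$ is invertible in $\Q[t]/(t^r-1)$. So every lifted
longitude is rationally null-homologous in the complement of the lifts of $L$
in $M_r$. The loop through $M_r$ therefore has $E_i\cdot E_j=-\delta_{ij}$, and
Proposition \ref{lee} applies.
\end{proof}

For a group $G$ and a fixed prime $p$, put $D_0G=G$ and
$D_{j+1}G=[D_jG,D_jG](D_jG)^p$. If $G$ is finitely generated, these are
characteristic subgroups of $p$-power index, and every homomorphism from $G$ to
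a finite $p$-group kills one of them.

\begin{proof}[Proof of Theorem \ref{surgery}]
Let $f$ be the product of the distinct monic irreducible factors of $\Delta$,
and let $B$ be $A/f(h)A$ modulo torsion. On this lattice $h$ is diagonalizable
over ${\bf C}$. We claim that the image $\bar\ell\in B$ of $\ell$ is zero.

By compactness of the torus, there is a sequence $r_i\to\infty$ with
$\xi^{r_i}\to\xi$ for every root $\xi$ of $\Delta$ of modulus one. Since
$\Delta(1)\ne0$, for large $i$ the numbers $\xi^{r_i}-1$ are bounded away from
zero for all roots $\xi$. So the vectors $x_i=(h^{r_i}-1)^{-1}\bar\ell$ are
bounded, and by Lemma \ref{cyclic}(b) they lie in $B$. Hence $x_i=x_j$ for some
$r_i<r_j$. Then $x_i$, and with it $\bar\ell$, is fixed by $h^m$, where
$m=r_j-r_i$. By Lemma \ref{cyclic}(a), a non-zero multiple of $\bar\ell$ also
lies in the image of $h^m-1$. As $h$ is diagonalizable, $\bar\ell=0$.

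Thus $\ell$ has finite order in $A/f(h)A$. Choose a prime $p$ not dividing this
order. Choose $r$ prime to $p$ such that all roots of $\Delta$ modulo $p$ are
$r$-th roots of unity. On $A/(pA+(h^r-1)A)$ the map $h$ is semisimple and its
eigenvalues are roots of $f$, so $f(h)$ acts as zero. Hence $\ell$ vanishes in
this quotient, and all lifts of $L$ vanish in $H_1(M_r;\F_p)$. By Proposition
\ref{pgroup}, $\gamma$ dies in every finite $p$-quotient of
$\pi_1M_r=\pi\rtimes\Z$, where $\pi=\pi_1\Sigma$.

The generator of $\Z$ acts on $\pi/D_1\pi=A/pA$ by $h^r$, which is unipotent and
so has $p$-power order. An automorphism of a finite $p$-group that is trivial on
the Frattini quotient has $p$-power order. So the generator acts on each
$\pi/D_j\pi$ with order some power $p^e$, and $(\pi/D_j\pi)\rtimes\Z/p^e$ is a
finite $p$-quotient of $\pi_1M_r$. Therefore $\gamma\in D_j\pi$ for all $j$.
Orientable surface groups are residually free \cite{Ba}, hence residually finite
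$p$-groups, and so $\gamma=1$.
\end{proof}

\section{Definite loops and their covers}

In this section we prove Propositions \ref{lee} and \ref{pgroup}. We use the
following two published results.

\begin{theo}[Behrens--Golla {\cite[Theorem 1.1]{BG}}]\label{bg}
Let $\mathfrak t$ be a torsion spin$^c$ structure on a closed connected oriented
3-manifold $Y$. There is a constant $C(Y,\mathfrak t)$ such that
$$c_1(\s)^2+b_2^-(Z)\le C(Y,\mathfrak t)$$
for every compact negative semidefinite spin$^c$ 4-manifold $(Z,\s)$ with
boundary $(Y,\mathfrak t)$.
\end{theo}

\begin{theo}[Elkies \cite{E}]\label{elkies}
A negative definite unimodular lattice of rank $b$, all of whose characteristic
vectors have square at most $-b$, has a basis with
$e_i\cdot e_j=-\delta_{ij}$.
\end{theo}

Fix a definite loop $(X,M)$ with $b$ handles. The Mayer--Vietoris sequence shows
the following, for any field $\F$.
\begin{itemize}
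\item[$(*)$] If $H_1(M;\F)\to H_1(W;\F)$ is injective, then $H_2(X_\infty;\F)$ is
spanned by the translates of the image of $H_2(W;\F)$.
\end{itemize}

Let $P\subset H_2(X)$ be the orthogonal complement of the image of $H_2(M)$. A
class lies in $P$ exactly when its intersection with $M$ is torsion in
$H_1(M)$, that is, when a non-zero multiple of it comes from $H_2(W)$. By $(*)$
with $\F=\Q$, it is equivalent that a non-zero multiple comes from
$H_2(X_\infty)$.

Let $U$ be $P$ modulo its radical. It is unimodular, because the form of $X$ is
unimodular and the image of $H_2(M)$ is isotropic. Moreover $U\otimes\Q$ is
$H_2(W;\Q)$ modulo its radical, so $U$ is negative definite of rank $b$.

\begin{lem}\label{ineq}
If a spin$^c$ structure $\s$ on $X$ is torsion on $M$, then $c_1(\s)^2\le-b$.
\end{lem}

\begin{proof}
The dual of $c_1(\s)$ lies in $P$, so $c_1(\s)^2$ can be computed in $W$. Cut
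$X_k$ along one lift of $M$, and remove a neighborhood of an arc joining the two
ends. By Lemma \ref{basic}, the result is negative semidefinite with
$b_2^-=kb$. The pull-back of $\s$ has square $k\,c_1(\s)^2$. The boundary
$-M\#M$ and its spin$^c$ structure do not depend on $k$. By Theorem \ref{bg},
$k(c_1(\s)^2+b)$ is bounded above as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lee}]
By Lemma \ref{basic}(a), a spin$^c$ structure $\s$ on $W$ is torsion on one end
if and only if it is torsion on the other. Call such an $\s$ {\em reduced} if
$c_1(\s)(E_i)\in(-1,1]$ for all $i$.

The extensions to $W$ of a spin$^c$ structure on the incoming end form an orbit
of $H^2(W,M)=\Z^b$. This group changes the numbers $c_1(\s)(E_i)$ by arbitrary
even integers. So every torsion structure on the incoming end has exactly one
reduced extension. The same holds at the outgoing end, because the completed
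cocores form the basis dual to the $E_i$, which is $-E_1,\dots,-E_b$.

The reduced structures thus define a permutation of the finite set of torsion
spin$^c$ structures on $M$. Those in a cycle, say $\s_1,\dots,\s_k$, glue to a
spin$^c$ structure on $X_k$ with
$$c_1^2=-\sum_{i,j}c_1(\s_j)(E_i)^2\ \ge\ -kb.$$
Lemma \ref{ineq}, applied to $X_k$, forces equality. Hence $c_1(\s)(E_i)=1$ for
every reduced $\s$, and $c_1(\s)(E_i)$ is an odd integer for every $\s$ that is
torsion on the ends.

Taking differences, every class in $H^2(W)$ that vanishes on $H_2(M)$ is
integral on each $E_i$. Such classes realize all integer functionals on the
finite index sublattice
$$H_2(W)/H_2(M)=\ker\bigl(\Z^b\to H_1(M)\bigr)\ \subset\ \Z^b=H_2(W,M).$$
So this sublattice is all of $\Z^b$.
\end{proof}

For Proposition \ref{pgroup} we need to know that a diagonal basis of $U$ lifts
to covers.

\begin{lem}\label{lift}
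Let $\rho\colon X'\to X$ be a connected finite cover. There are $b$ classes in
$H_2(X'_\infty)$ whose images in $H_2(X)$ have intersection matrix $-I$.
\end{lem}

\begin{proof}
First we show that $U$ is diagonal. Work in $H_2(X)$ modulo torsion. A
characteristic element pairs evenly with the radical of $P$, which is a
primitive isotropic sublattice containing the image of $H_2(M)$. After
subtracting twice a suitable class, we may therefore assume that it lies in $P$.
Adding elements of $2P$, we see that every characteristic vector of $U$ is
represented by the dual of $c_1(\s)$, for some $\s$ that is torsion on $M$. By
Lemma \ref{ineq} and Theorem \ref{elkies}, $U$ has a basis with
$e_i\cdot e_j=-\delta_{ij}$. Likewise the lattice $U'$ of $X'$ is diagonal, of
rank $db$, where $d=\deg\rho$.

Next we show that $\rho_*\colon U'\to U$ is defined and onto. The description
of $P$ by $X_\infty$ gives $\rho_*P'\subset P$. Its description as an orthogonal
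complement gives $\rho^!P\subset P'$ for the transfer $\rho^!$. These maps are
adjoint, so they descend to $U$ and $U'$.

Let $u=\sum\pm e_i$, with any signs. It is represented by the dual of some
$c_1(\s)$, so $\rho^!u$ is represented by the dual of $c_1(\rho^*\s)$. Thus
$\rho^!u$ is a characteristic vector of square $-db$ in $U'$, and all its
coordinates are $\pm1$. If $e'$ is a diagonal basis vector of $U'$, then
$$\rho_*e'\cdot u=e'\cdot\rho^!u=\pm1$$
for every choice of signs in $u$. This forces $\rho_*e'=\pm e_i$ for some $i$.
Every $i$ occurs, since $\rho_*\rho^!=d$.

Finally we pass to $X'_\infty$. The group $H_1(X'_\infty)$ is a quotient of
$H_1(M')$, so its torsion subgroup $T$ is finite. Put $m=|T|\,|{\rm Aut}\,T|$.
Writing $s$ also for the deck transformation of $X'_\infty$, the operator
$\nu=1+s+\dots+s^{m-1}$ vanishes on $T$. Consider the exact sequences
$$H_2(X'_\infty)\longrightarrow H_2(X'_k)
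\stackrel{\partial_k}{\longrightarrow}H_1(X'_\infty),\qquad k=1,m,$$
that arise from multiplication by $s^k-1$ on chains. If $y\in H_2(X'_m)$ has
image $\bar y\in H_2(X')$, then $\partial_1\bar y=\nu\,\partial_my$. If $y$ lies
in the subgroup $P$ of $X'_m$, then $\partial_my\in T$. In that case
$\partial_1\bar y=0$, and $\bar y$ comes from $H_2(X'_\infty)$. By the
surjectivity just proved, applied to $X'_m\to X$, each $e_i$ is the image of such
a class $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pgroup}]
In this proof, homology has coefficients in $\F_p$.

By hypothesis, the incoming end of $W$ induces an isomorphism on $H_1$. So does
the outgoing end, which induces a surjection between spaces of equal dimension.
Hence $H_1(M)\cong H_1(X_\infty)$. By duality, the kernel of
$H_2(\partial W)\to H_2(W)$ is the image of $H^1(W)\to H^1(\partial W)$, which is
the graph of an isomorphism. So the two ends have the same image in $H_2(W)$.
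Together with $(*)$, this shows that
$$H:=H_2(X_\infty)/H_2(M)\cong H_2(X_\infty,M)$$
is a module over $\F_p[s^{\pm1}]$ with $b$ generators.

Let $N=D_j\pi_1X_\infty$ and $\Phi=\pi_1X_\infty/N$. Let $X'_\infty\to X_\infty$
and $M'\to M$ be the corresponding connected $\Phi$-covers. The image $H'$ of
$H_2(X'_\infty)$ in $H$ is a submodule, since $N$ is characteristic. We claim
that $H'=H$.

If not, $H/H'$ has a non-zero finite quotient module, so
$H'+(s^k-1)H\ne H$ for some $k$. The space $H/(s^k-1)H$ has dimension at most
$kb$. It inherits the intersection form of $X_k$, because by $(*)$ the classes
from $M$ pair trivially with all classes from $X_\infty$. Apply Lemma \ref{lift}
to the cover of $X_k$ with group $N\rtimes k\Z$. We get $kb$ elements of $H'$
with intersection matrix $-I$. They must span $H/(s^k-1)H$, a contradiction.

Since $X_\infty$ is built from $M$ by 2-cells, $V=H_2(X'_\infty,M')$ is a free
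$\F_p[\Phi]$-module with $V/\mathfrak aV=H$, where $\mathfrak a$ is the
augmentation ideal. By the claim, the image $V_0\subset V$ of $H_2(X'_\infty)$
satisfies $V_0+\mathfrak aV=V$. As $\Phi$ is a finite $p$-group, $\mathfrak a$ is
nilpotent, and so $V_0=V$. The surjection $H_1(M')\to H_1(X'_\infty)$ is therefore
an isomorphism.

Now suppose that $\pi_1M\to\pi_1X_\infty$ is an isomorphism modulo $D_j$, as it
is for $j=0$. Then $\pi_1M'=D_j\pi_1M$, and we have just shown that the induced
map on $D_j/D_{j+1}$ is an isomorphism. By induction, $\pi_1M\to\pi_1X_\infty$ is
an isomorphism modulo every $D_j$. The attaching circles die in
$\pi_1X_\infty$, so they lie in $D_j\pi_1M$ for all $j$.
\end{proof}

\end{document}
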